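# Simple locally compact groups with prescribed finiteness properties and prescribed discrete subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ and Λ be countable groups. We construct a non-discrete simple totally disconnected locally compact group that contains Γ as a discrete subgroup and has exactly the finiteness properties of Λ. If Λ is finitely generated, we obtain continuum many quasi-isometry classes of such groups. In particular, every countable group is a discrete subgroup of a simple locally compact group of type $F_\infty$. It also follows that there are continuum many quasi-isometry classes of large-scale simply connected vertex-transitive graphs, which answers a question of de la Salle and Tessera.

## 1. Introduction

We write *tdlc* for totally disconnected locally compact, and *simple* means abstractly simple. The properties $F_n$ and $FP_n$ (over $\mathbb Z$) of tdlc groups are those of Castellano and Corob Cook [CC]. Two groups *have the same finiteness properties* if they satisfy the same $F_n$ and the same $FP_n$.

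### Previous results

Bonn and Giersbach [BG] constructed, for each $n\ge1$, a non-discrete simple tdlc group of type $F_{n-1}$ but not $F_n$. They also constructed one of type $FP_2$ that is not compactly presented. Non-discrete compactly *generated* simple tdlc groups fall into continuum many isomorphism classes [Sm], quasi-isometry classes [Gi] and local isomorphism classes [C+].

Less is known about compactly *presented* groups. De la Salle and Tessera [ST] found continuum many isometry classes of large-scale simply connected, locally finite, vertex-transitive graphs. They asked whether there are uncountably many quasi-isometry classes. Equivalently, are there uncountably many quasi-isometry classes of compactly presented tdlc groups? To my knowledge this has remained open, even without simplicity.

For discrete groups, simple groups separated by finiteness properties were found in [SWZ]. Every finitely generated $\mathbb Q$-linear group embeds in a simple group with the same finiteness properties [LSW]. By recent preprints:

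- every finitely presented group embeds in a group of type $F_\infty$ [O1];
- every countable group embeds in a group of type $FP_\infty$ [BM];
- every finitely generated group with solvable word problem embeds in a simple group of type $F_\infty$ [O2].

### New results

**Theorem A.** *Let Γ and Λ be countable groups.*

1. *There is a non-discrete, simple, second countable tdlc group that contains Γ as a discrete subgroup and has the same finiteness properties as Λ.*
2. *If Λ is finitely generated, there are $2^{\aleph_0}$ pairwise non-quasi-isometric such groups.*

Taking Λ to be trivial or a Bestvina–Brady group [BB] gives the following.

**Corollary.** *Every countable group is a discrete subgroup of $2^{\aleph_0}$ pairwise non-quasi-isometric non-discrete simple tdlc groups of each of the following kinds:*

- *of type $F_\infty$;*
- *of type $F_{n-1}$ but not $F_n$, for any given $n\ge2$;*
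- *of type $FP_\infty$ but not compactly presented.*

Theorem A contains both existence theorems of [BG] and the count of quasi-isometry classes in [Gi]. The $F_\infty$ case answers the question of [ST]. For finitely presented Λ, neither part has a discrete analogue: finitely presented simple groups have solvable word problem, and there are only countably many of them.

The main step is a Higman embedding theorem with no recursiveness hypothesis.

**Theorem B.** *For every countable group Γ there is a tdlc group of type $F_\infty$ with an open subgroup $W\times\Gamma$, where $W$ is compact and Γ is discrete.*

We store the word problem of Γ in a central extension $H$ of $\mathbb Z\wr\mathbb Z$ by $\mathbb Z/2$. A locally compact group can absorb the finite kernel (Section 5). The use of such extensions is inspired by [ST]. Since $H$ is not of type $FP_2$, applying Higman's rope trick to it directly does not give higher finiteness. We therefore first transfer the information from $H$ to a group of type $FP_\infty$ (Section 4).

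## 2. Conventions and quoted results

Put $\mathbb N=\{1,2,\dots\}$. A complex has *finite type* if it is homotopy equivalent to a CW complex with finitely many cells in each dimension. For discrete groups $H\le Q$, we say that $Q$ has *finite type over $H$* if a $K(Q,1)$ is obtained from a $K(H,1)$ by attaching finitely many cells in each dimension.

**(F1) Finiteness properties** ([CC]; see also [BG, Proposition 3.2 and Theorem 1.3]). A tdlc group is $F_n$ if it acts cellularly on a contractible CW complex with compact open cell stabilizers and finitely many orbits of cells of dimension at most $n$.

- $F_1$ and $FP_1$ mean compactly generated, and $F_2$ means compactly presented. For $n\ge2$, $F_n$ is equivalent to $F_2$ together with $FP_n$.
- Passing to the quotient by a closed normal subgroup of type $F_\infty$ does not change finiteness properties.
- Consider a finite graph of tdlc groups with open edge groups of type $F_n$. Its fundamental group is $F_n$ if and only if all vertex groups are. The same holds for $FP_n$.

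**(F2) Cayley–Abels graphs** ([CC, Theorem 4.7], [CH]). Let $G$ act vertex-transitively, with compact open stabilizers, on a connected locally finite graph $X$. Then $G$ is quasi-isometric to $X$. It is $F_2$ if and only if some Rips complex $\mathrm{Rips}_r(X)$ is simply connected. It is $FP_n$ if and only if for every $r$ there is $s\ge r$ such that $\mathrm{Rips}_r(X)\to\mathrm{Rips}_s(X)$ is zero on reduced homology in degrees below $n$.

**(F3) Smith groups** ([Sm, Theorem 1], [BG, Corollary 1.4]). Let $N\le\mathrm{Sym}(\mathbb N)$ be closed and transitive, with compact point stabilizers that generate $N$. Then $\mathcal U(N,\mathrm{Sym}(3))$ is a non-discrete simple tdlc group with the same finiteness properties as $N$. Its edge stabilizers in the defining tree are compact and open.

**(F4) Amalgams.** Gluing two aspherical complexes along a connected, aspherical, $\pi_1$-injective subcomplex gives an aspherical complex (Whitehead). If $E\le A'\le A$ and $E\le D$, then $A'*_ED\to A*_ED$ is injective, by the normal form theorem.

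**(F5) The HNN embedding** [LS, Theorem IV.3.1]. A group generated by $y_1,y_2,\dots$ embeds in a finitely generated group in which $y_n$ has length $O(n)$. The larger group is obtained by adding finitely many generators and a computable set of relations.

**(F6) The relative Higman theorem.** Let $B$ be a finitely generated group, and let $\mathrm{Rel}(B)$ be the set of words in its generators that represent $1$. Call a group *$B$-recursive* if it has a presentation on generators $y_1,y_2,\dots$ with relator set
$$\{w:\ (w,F)\in\Phi\text{ for some }F\subseteq \mathrm{Rel}(B)\},$$
where Φ is a recursively enumerable set of pairs (word, finite set of words). In other words, the relator set is enumeration reducible to $\mathrm{Rel}(B)$.

A group is *finitely presented over $B$* if it is obtained from $B$ by adding finitely many generators and relations. We do not require $B$ to inject. The theorem of C. F. Miller III and Ziegler ([Zi], [HS, Chapter 6]) states that every finitely generated $B$-recursive group embeds in a group finitely presented over $B$.

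**(F7) Thompson's group $V$** is perfect and of type $F_\infty$ [Br]. It contains $\mathbb Z\wr\mathbb Z$ and every cyclic group.

Given a finitely generated group Δ, form $\Delta^+$ by amalgamating a copy of $V$ along $\langle g\rangle$ for each $g$ in a finite generating set. Then $\Delta^+$ is perfect and has finite type over Δ. By (F1) it has the same finiteness properties as Δ.

## 3. Overgroups of type $FP_\infty$

The method of this section, a complex of groups followed by an ascending HNN extension, is due to Bartholdi and Mikhailov [BM]. Type $FP_\infty$ was first reached in [O1] and the appendix of [BM], and the Künneth induction goes back to [BDH]. We also need finite presentability over $B$, so we give a full proof.

**Proposition 1.** *For every finitely generated group $B$ there is a group $D$ of type $FP_\infty$ that is finitely presented over $B$ and contains every $B$-recursive group.*

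For $B=1$ this recovers the result of [O1]: every countable recursively presented group embeds in a discrete group of type $F_\infty$.

*Proof.* The sets Φ in (F6) can be listed effectively, so the free product of all the corresponding groups is $B$-recursive. By (F5) and (F6), there is a group $M$, finitely presented over $B$, that contains every $B$-recursive group.

**Step 1: an endomorphism of $M$.** Consider a grid of $4\times5$ points, and call its rows and columns *lines*. Form the poset with a least element $*$, the points $x$ and the lines $\ell$, ordered by incidence. Put
$$M_*=M,\qquad M_x=M\times M,\qquad M_\ell=M^\ell,$$
where $M^\ell$ is the group of functions $\ell\to M$. Embed $M_*$ diagonally in the other groups. For $x\in\ell$, send $(a,b)\in M_x$ to the function with value $a$ at $x$ and $b$ elsewhere. This defines a simple complex of groups over a cone.

Make each triangle $(*,x,\ell)$ Euclidean, with angles $\pi/4,\pi/2,\pi/4$ respectively. We check the link condition in the local developments. At $*$ the link is the incidence graph of the grid, which has girth $8$. At $x$ the link is complete bipartite, so it has girth at least $4$.

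At $\ell$ the link is the incidence graph between the cosets of $M_*$ and the cosets of the groups $M_x$, $x\in\ell$. A circuit of length $2k\le6$ would give
$$g_1\cdots g_k=1,\qquad g_i\in M_{x_i}\setminus M_*,$$
with $x_1,\dots,x_k$ distinct. Since $|\ell|\ge4$, there is $y\in\ell$ different from all $x_i$. For $i\ge2$ we have $g_i(x_1)=g_i(y)$. Hence $g_1(x_1)=g_1(y)$, so $g_1\in M_*$, a contradiction. This link therefore has girth at least $8$.

The complex of groups is thus non-positively curved, so its local groups embed in its colimit [BH, Theorem II.12.28]. The colimit is presented by finitely many copies of $\mathrm{Rel}(B)$ and finitely many further relators. It is therefore $B$-recursive, and it embeds in $M$.

Restricting this embedding to $M_*$ gives an injective endomorphism φ of $M$. Restricting it to the first factor of $M_x$ gives an endomorphism $\alpha_x$. For each line $\ell$ we obtain a homomorphism $\mu_\ell\colon M^\ell\to M$ that equals $\alpha_x$ on the factor $x$ and equals φ on the diagonal.

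**Step 2: powers of φ kill coarse homology.** Fix a word metric on $M$. For $r\ge1$, let $P_r$ be the simplicial set of tuples $(m_0,\dots,m_j)$ of diameter at most $r$, based at $1$. Homomorphisms are Lipschitz, so $\mu_\ell$ induces a based map $P_r^\ell\to P_s$ for all large $s$.

*Claim. For each $k\ge0$ there is $m$ such that, for every $r$ and all sufficiently large $s$, the map $\varphi^m\colon P_r\to P_s$ is zero on reduced homology in degrees at most $k$.*

For $k=0$ this holds because $P_r$ is connected. Suppose that $g=\varphi^m$ works for $k-1$. Choose maps $P_r\xrightarrow{g}P_s\xrightarrow{g}P_u$ that both vanish on reduced homology in degrees below $k$. In the natural Künneth sequence
$$0\to\bigoplus_{i+j=k}\tilde H_i(P)\otimes\tilde H_j(P)\to\tilde H_k(P\wedge P)\to\bigoplus_{i+j=k-1}\mathrm{Tor}(\tilde H_i(P),\tilde H_j(P))\to0,$$
each of the two maps $g\wedge g$ vanishes on the outer terms. Their composite therefore vanishes on the middle term.

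Let $c\in H_k(P_r)$ and $c'=g^2_*c\in H_k(P_u)$. The group $H_k(P\times P)$ splits naturally into the homology of the two factors and $\tilde H_k(P\wedge P)$. So the diagonal image of $c'$ in $H_k(P_u\times P_u)$ is the sum of its two coordinate images. By induction on the number of factors, the same holds in $P_u^\ell$. Applying $\mu_\ell$ gives
$$\varphi_*c'=\sum_{x\in\ell}(\alpha_x)_*c'\quad\text{in }H_k(P_v),$$
where $v$ is large and independent of $c$. Summing over the four rows and over the five columns gives $4\varphi_*c'=5\varphi_*c'$. Thus $\varphi_*c'=0$, and the exponent $2m+1$ works for $k$.

**Step 3: the ascending HNN extension.** Let
$$D=\langle M,t\mid t^{-1}mt=\varphi(m),\ m\in M\rangle.$$
This group contains $M$ and is finitely presented over $B$. By the Bieri–Eckmann criterion [Bi], a finitely generated group $D$ is $FP_\infty$ if $H_k(D;N)=0$ for all $k\ge1$ and every product $N=\prod_I\mathbb ZD$.

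The chain complexes of the $P_r$ exhaust the standard resolution for $M$, and they are finitely generated and free in each degree. Hence
$$H_k(M;N)=\varinjlim_r\ \prod_I\bigl(\mathbb ZD\otimes_{\mathbb ZM}H_k(P_r)\bigr).$$
The Mayer–Vietoris sequence reads
$$H_k(M;N)\xrightarrow{1-T}H_k(M;N)\to H_k(D;N)\to H_{k-1}(M;N)\xrightarrow{1-T}H_{k-1}(M;N),$$
where $T(d\otimes c)=dt\otimes\varphi_*c$ in each coordinate.

In each positive degree $T$ is nilpotent by the Claim, so $1-T$ is bijective. In degree zero, $T$ acts on each factor $\mathbb Z[D/M]$ by $dM\mapsto dtM$. This raises the exponent sum of $t$, so $1-T$ is injective. Thus $H_k(D;N)=0$ for $k\ge1$. ∎

## 4. Encoding an arbitrary set

**Proposition 2.** *For every $A\subseteq\mathbb N$ there is a finitely generated group $Q$, with subgroups $H$ and $B$, such that:*

1. *there is a homomorphism $\theta\colon H\to V$ with kernel of order $2$;*
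2. *$Q$ is perfect and has finite type over $H$;*
3. *$B$ is of type $FP_\infty$;*
4. *there is a computable sequence of words $b_n$ in a finite generating set of $B$ such that $b_n=1$ if and only if $n\in A$.*

The idea of encoding a set by coning off copies of an acyclic complex is due to Leary [Le]. Enlarging the group one cell type at a time is inspired by Brown and Leary [BL].

*Proof.* **Step 1: the group $H$.** Let $\mathbb Z^{(\mathbb Z)}$ be free abelian on $a_i$, $i\in\mathbb Z$. Define a bilinear form β with values in $\mathbb Z/2$ by setting $\beta(a_i,a_j)=1$ exactly when $j-i\in\mathbb N\setminus A$. Give $\mathbb Z/2\times\mathbb Z^{(\mathbb Z)}$ the multiplication
$$(\epsilon,u)(\epsilon',u')=(\epsilon+\epsilon'+\beta(u,u'),\,u+u').$$
Let $H$ be its semidirect product with $\langle t\rangle\cong\mathbb Z$, where $t$ shifts the indices. Then $H$ is generated by $t$, $a=(0,a_0)$ and the central involution $z=(1,0)$. Since $H/\langle z\rangle=\mathbb Z\wr\mathbb Z\le V$, assertion (1) holds.

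The commutator $c_n=[a,t^nat^{-n}]$ equals $1$ if $n\in A$, and equals $z$ otherwise. In $H*\langle y\rangle$, with $y$ of infinite order, put
$$\lambda_n=c_n\,y\,c_n\,y^{-1}.$$
Then $\lambda_n$ is trivial for $n\in A$ and has infinite order for $n\notin A$. For any $l\ge18$, expanding the commutators and padding with zero exponents gives
$$\lambda_n=g_1^{k(1,n)}\cdots g_l^{k(l,n)}.$$
Here each $g_i\in\{a,t,y\}$ has infinite order and is independent of $n$, and the function $k$ is computable.

**Step 2: a finite complex.** Let $L$ be the presentation complex of Higman's group
$$\Pi=\langle x_i\ (i\in\mathbb Z/4)\mid x_ix_{i+1}x_i^{-1}=x_{i+1}^2\rangle .$$
The group Π is infinite, and $L$ is aspherical and acyclic [DV].

Let $K\supset L$ be the mapping torus of the symmetry $x_i\mapsto x_{i+1}$. Let $C\subset K$ be the circle traced by the vertex $o$ of $L$. Then $K$ is aspherical, $L\cap C=\{o\}$, and $\pi_1K=\Pi\rtimes\pi_1C$.

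The quotient $K/C$ is contractible. Indeed, it is acyclic because $L$ is. It is simply connected because identifying all the $x_i$ kills Π.

Triangulate $K$ so that $L$ is a subcomplex and $C$ is a full subcomplex with consecutive edges $e_1,\dots,e_l$, starting at $o$, where $l\ge18$. Each simplex then meets $C$ in an edge, a vertex or the empty set.

**Step 3: an infinite complex.** Let $R$ be a rose with petals $R_1,\dots,R_l$. By adding finitely many cells to a $K(H,1)$, build a classifying space $Y_0$ for $H*\langle y\rangle$ that contains $R$, with $R_i$ representing $g_i$.

Form $Y$ by attaching $K\times\mathbb N$ to $Y_0$ as follows. Send every vertex to the base point, and wrap $e_i\times\{n\}$ around $R_i$ exactly $k(i,n)$ times.

For a simplex σ of $K$, let $Z_\sigma\subset Y$ be the image of $\sigma\times\mathbb N$, together with $R_i$ if $e_i\subseteq\sigma$. Let $Z_\emptyset$ be the base point. For a subcomplex $K'\subseteq K$, put $Z_{K'}=\bigcup_{\sigma\subseteq K'}Z_\sigma$. Finally, form a separate space $Y_L$ from $Z_L$ by attaching a cone on $L\times\{n\}$ for every $n\in A$.

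We claim the following.

- **(a)** $Y=Y_0\cup_RZ_K$, and $Z_\sigma\cap Z_\tau=Z_{\sigma\cap\tau}$ for all simplices σ, τ.
- **(b)** $Y$, $Y_L$ and all $Z_\sigma$ are aspherical.
- **(c)** Each map $\pi_1Z_\sigma\to\pi_1Y$ is injective.
- **(d)** The map $\pi_1Z_L\to\pi_1Y$ induces an injection $\pi_1Y_L\to\pi_1Y$.

Property (a) is immediate. For the others, first attach the copies of $K$ along $C$ only. If $n\in A$, the attaching map is null-homotopic, so up to homotopy we wedge on the contractible space $K/C$. If $n\notin A$, the attaching map is $\pi_1$-injective. The resulting space is aspherical by (F4). Its fundamental group $J$ is the amalgam of $H*\langle y\rangle$ with copies $\Pi_n\rtimes\mathbb Z$ of $\pi_1K$, one for each $n\notin A$, along $\langle\lambda_n\rangle=\mathbb Z$.

Identifying the remaining vertices with the base point wedges on circles, up to homotopy. So $Y$ is aspherical and
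$$\pi_1Y=J*F(s_{v,n}:\ v\text{ a vertex outside }C,\ n\in\mathbb N).$$
Here $s_{v,n}$ is the $n$-th copy of a fixed path from $o$ to $v$, chosen inside $L$ when $v\in L$. Put $s_{v,n}=1$ for $v\in C$.

Given σ, choose a vertex $u$ of σ, lying in $C$ if possible. Deformation retract σ onto the union of its edges at $u$. This deformation retracts $Z_\sigma$ onto a rose. Its petals are $R_i$, if $e_i\subseteq\sigma$, and the edges $[u,v]\times\{n\}$ for vertices $v\ne u$ of σ outside $C$.

Such an edge represents an element of $s_{u,n}^{-1}Js_{v,n}$. These elements can replace the corresponding $s_{v,n}$ in the free product decomposition above. Since $g_i\in J$ has infinite order, the petals freely generate a free subgroup of $\pi_1Y$. This proves (c), and (b) for $Z_\sigma$.

Similarly, $Y_L$ is homotopy equivalent to a wedge of circles and copies of $L$. It is therefore aspherical, and
$$\pi_1Y_L=\bigl(\ast_{n\notin A}\Pi_n\bigr)*F(s_{v,n}:\ v\in L,\ v\neq o,\ n\in\mathbb N).$$
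Each $\Pi_n$ meets its amalgamated cyclic subgroup trivially. By the normal form theorem, the $\Pi_n$ generate their free product in $J$. This proves (d) and completes (b).

**Step 4: making the complex of finite type.** We treat the simplices ρ of $K$ one at a time, in order of dimension. At each stage we enlarge the spaces so that (a)–(d) persist and $Z_\rho$ acquires finite type. If ρ is a vertex or an edge of $C$, then $Z_\rho$ is a point or a circle, and we do nothing.

Observe that $Z_{K'}$ has finite type once all simplices of $K'$ have been treated. This follows from (a) by induction on the number of simplices, because a union of two subcomplexes of finite type with intersection of finite type has finite type.

For any other ρ, we first embed $\pi_1Z_\rho$ in a group $D_\rho$ of type $F_\infty$.

- If ρ is an edge, $\pi_1Z_\rho$ is free on the loops $\rho\times\{n\}$. Take $D_\rho=F(p_\rho,q_\rho)$ and send the $n$-th loop to $p_\rho^nq_\rho p_\rho^{-n}$.
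- If $\dim\rho\ge2$, then $Z_\rho$ is obtained from the finite type complex $Z_{\partial\rho}$ by attaching the cells $\rho\times\{n\}$. In dimension $2$, their attaching words are computable from $n$. In higher dimensions they do not affect $\pi_1$. So $\pi_1Z_\rho$ is recursively presented, and Proposition 1 for the trivial group supplies $D_\rho$.

Now attach to $Y$, along $Z_\rho$, the mapping cylinder of a cellular map $Z_\rho\to K(D_\rho,1)$ inducing this embedding. Add the same cylinder to every $Z_\sigma$ with $\sigma\supseteq\rho$, and to $Y_L$ if $\rho\subseteq L$. Then $Z_\rho\simeq K(D_\rho,1)$ has finite type, and it is not changed at later stages.

Property (a) persists. By (c), the old $Z_\rho$ was $\pi_1$-injective in every space to which the cylinder was attached. So (b)–(d) persist by (F4), and each old fundamental group embeds in the new one.

**Step 5: conclusion.** After the last stage, put $Q_0=\pi_1Y$ and $B=\pi_1Y_L\le Q_0$. We have $Y=Y_0\cup_RZ_K$, with $R$ finite and $Z_K$ of finite type. Replace $Z_K$ by a model with finite skeleta and take the double mapping cylinder over $R$. This shows that $Q_0$ has finite type over $H$. Then $Q=Q_0^+$ satisfies (2).

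The universal cover of $Y_L$ is contractible. It is obtained from the preimage $\tilde Z$ of $Z_L$ by attaching cones on copies of the acyclic complex $L$. Hence $\tilde Z$ is acyclic. It is a regular cover, with deck group $B$, of a complex of finite type. This proves (3).

Finally, fix an edge loop in $L$ at $o$ that is non-trivial in Π. Its $n$-th copy is a word $b_n$ in the finitely many elements $p_\rho,q_\rho$, and this word is computable from $n$. If $n\in A$, the loop has been coned off. If $n\notin A$, it is a non-trivial element of $\Pi_n\le B$. This proves (4). ∎

## 5. Gluing along a homomorphism with finite kernel

**Proposition 3.** *Let $Q$ be a countable perfect group of finite type over $H$, and let $\theta\colon H\to V$ have finite kernel. Then there is a tdlc group $G_1$ of type $F_\infty$ with an open subgroup $\hat Q$ and a continuous surjection $\pi\colon\hat Q\to Q$ with compact kernel $W$. Moreover $G_1=[G_1,G_1]W$.*

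*Proof.* Take the bipartite tree whose $Q$-vertices have valence $[Q:H]$ and whose $V$-vertices have valence $[V:\theta(H)]$. Equip it with the following data.

- Each $Q$-vertex $w$ carries a free transitive right $Q$-set $\Omega_w$. Its $H$-orbits are matched bijectively with the edges at $w$.
- Each $V$-vertex $v$ carries a free transitive right $V$-set $\Omega_v$. Its $\theta(H)$-orbits are matched bijectively with the edges at $v$.
- Each edge $e=\{w,v\}$ carries a map $\theta_e$ from its orbit in $\Omega_w$ onto its orbit in $\Omega_v$, satisfying $\theta_e(\omega h)=\theta_e(\omega)\theta(h)$.

Let $G_1$ be the automorphism group of this structure. An element consists of a type-preserving tree automorphism together with equivariant bijections $\Omega_u\to\Omega_{gu}$ that intertwine the maps $\theta_e$. It is a closed subgroup of the symmetric group of the countable set $\Omega=\bigsqcup_u\Omega_u$.

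Let $u,u'$ be vertices of the same type, and suppose an equivariant bijection $\Omega_u\to\Omega_{u'}$ is given. It matches the edges at $u$ with those at $u'$. For each edge at $u$, consider the compatible equivariant bijections at its other end. Such a bijection is determined by the image of one point. There is exactly one if $u$ is a $Q$-vertex, and there are exactly $|\ker\theta|$ if $u$ is a $V$-vertex.

Working outwards through the tree, we see that the given bijection extends to an element of $G_1$. Moreover, its extensions have only finitely many restrictions to each $\Omega_{u''}$. So point stabilizers have finite orbits on Ω and are compact, and $G_1$ is a tdlc group.

Fix an edge $e=\{w,v\}$ and a point $\omega\in\Omega_w$ in the corresponding orbit. Let $\hat Q,\hat V,\hat H$ be the stabilizers of $w,v,e$. Define homomorphisms $\pi\colon\hat Q\to Q$ and $\pi'\colon\hat V\to V$ by
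$$g\omega=\omega\,\pi(g),\qquad g\,\theta_e(\omega)=\theta_e(\omega)\,\pi'(g).$$
By the extension property, both are surjective and $G_1$ is edge-transitive. Their kernels are point stabilizers, hence compact and open. Also $\hat H=\pi^{-1}(H)$, $\ker\pi'\le\hat H$, and $\pi'=\theta\pi$ on $\hat H$.

Put $W=\ker\pi$. Since $Q$ is perfect, $[G_1,G_1]W$ contains $\hat Q$, and hence $\ker\pi'$. Since $V$ is perfect, it also contains $\hat V$. As $\hat Q$ and $\hat V$ generate $G_1$, we get $G_1=[G_1,G_1]W$.

It remains to prove $F_\infty$. Let $E_H$ and $E_Q$ be the universal covers of classifying spaces witnessing that $Q$ has finite type over $H$. Thus $E_Q$ contains $Q\times_HE_H$, and has finitely many further orbits of cells in each dimension. Let $E_V$ be the universal cover of a $K(V,1)$ with finite skeleta. Choose a θ-equivariant cellular map $E_H\to E_V$. Let $\hat Q$ and $\hat H$ act through π, and $\hat V$ through $\pi'$. Form the pushout $\mathcal E$ of
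$$G_1\times_{\hat Q}E_Q\ \hookleftarrow\ G_1\times_{\hat H}E_H\ \longrightarrow\ G_1\times_{\hat V}E_V .$$

The left arrow is the inclusion of a subcomplex, so $\mathcal E$ is homotopy equivalent to the double mapping cylinder. That cylinder is a tree of spaces with contractible vertex and edge spaces. Hence $\mathcal E$ is contractible.

The cells of $\mathcal E$ are the cells of the right-hand space and the cells of the left-hand space outside the middle one. They have compact open stabilizers and form finitely many orbits in each dimension. So $G_1$ is $F_\infty$. ∎

## 6. Proof of Theorem B

For a closed path γ in a graph, let $\mathrm{Area}_r(\gamma)$ be the least number of conjugates of closed paths of length at most $r$ whose product is γ in the fundamental group. It is $\infty$ if there is no such product. We prove Theorem B with two additions needed later.

**Proposition 4.** *Let Γ be a countable group and let $f\colon\mathbb N\to\mathbb N$ be any function. There is a tdlc group $G$ of type $F_\infty$ such that:*

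1. *$G$ has an open subgroup $W\times\Gamma$, with $W$ compact and Γ discrete;*
2. *$G=[G,G]W$;*
3. *the Cayley graph of $G$ for a compact generating set contains closed paths $\gamma_n$ of length $O(n)$ such that $f(n)=O(\mathrm{Area}_r(\gamma_n))$ for every fixed $r$.*

*Proof.* Apply (F5) to $\Gamma\times\mathbb Z$. We may thus assume that Γ is finitely generated and contains an element $x$ of infinite order such that $x^{f(n)}$ has length $O(n)$.

List the words in the generators of Γ computably as $w_1,w_2,\dots$, and put $A=\{n:w_n=1\}$. Take $H,B\le Q$ from Proposition 2, and $G_1,\pi,W$ from Proposition 3. The set $\Phi=\{(w_n,\{b_n\}):n\in\mathbb N\}$ shows that Γ is $B$-recursive. By Proposition 1, Γ embeds in a group $D$ of type $FP_\infty$ that is finitely presented over $B$. Replacing $D$ by $D^+$, we may assume that $D$ is perfect.

Let $\hat B=\pi^{-1}(B)$. It is open in $G_1$, and it is $FP_\infty$ by (F1). Let ψ be the composite $\hat B\to B\to D$. Following Higman's rope trick, form the HNN extension
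$$G_2=\langle\, G_1\times D,\ s\ \mid\ s(b,1)s^{-1}=(b,\psi(b)),\ b\in\hat B\,\rangle .$$
Both associated subgroups are open, so $G_2$ is a tdlc group containing $G_1\times D$ as an open subgroup. It is $FP_\infty$ by (F1). The letter $s$ centralizes $W$.

We check that $G_2$ is compactly presented. Let $\beta_1,\dots,\beta_k$ generate $B$, and choose lifts $\hat\beta_i\in\hat B$. Delete the relators $\mathrm{Rel}(B)$ from the presentation of $D$ over $B$. This gives a finitely presented group $D_0$ whose generators include the $\beta_i$.

The HNN extension of $G_1\times D_0$ in which $s$ centralizes $W$ is compactly presented. Impose on it the $k$ relations $s\hat\beta_is^{-1}=\hat\beta_i\beta_i$. If $w\in\mathrm{Rel}(B)$, then $w(\hat\beta)\in W$, so these relations imply
$$w(\hat\beta)=s\,w(\hat\beta)\,s^{-1}=w(\hat\beta)\,w(\beta).$$
Hence $w(\beta)=1$, and all the deleted relators are recovered. Since $W$ and the $\hat\beta_i$ generate $\hat B$, the resulting quotient is $G_2$. So $G_2$ is compactly presented, and therefore $F_\infty$.

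Let $G_3$ be the HNN extension of $G_2$ by a letter $u$ that centralizes $W\times\langle x\rangle$. Obtain $G$ from $G_3$ by amalgamating two copies of $W\times V$, along $W\times\langle s\rangle$ and $W\times\langle u\rangle$ respectively. Here $s$ and $u$ are identified with elements of infinite order in the two copies of $V$.

All these edge groups are open and $F_\infty$, so $G$ is $F_\infty$. Assertion (1) holds because $\Gamma\le D$. Assertion (2) holds because $G$ is generated by $G_1$, the perfect group $D$ and two copies of $V$.

For (3), repeat the last two constructions starting from $G_2\times\langle\zeta\rangle$, where $\langle\zeta\rangle\cong\mathbb Z$ is discrete. This time let $u$ centralize $W\times\langle\zeta\rangle$ and satisfy $uxu^{-1}=x\zeta$. Then amalgamate two copies of $W\times V\times\langle\zeta\rangle$, including ζ in the edge groups. The result is a tdlc central extension $\tilde G$ of $G$ with discrete kernel $\langle\zeta\rangle$.

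Lift the elements of a compact generating set of $G$ into a compact subset of $\tilde G$. Every word that is trivial in $G$ then evaluates to a power of ζ. By compactness, the exponent is bounded in absolute value by some $C_r$ on such words of length at most $r$.

Let $\gamma_n$ be the commutator of a word for $u$ with a word of length $O(n)$ for $x^{f(n)}$. It is trivial in $G$ and evaluates to $\zeta^{f(n)}$ in $\tilde G$. Since ζ is central, $f(n)\le C_r\,\mathrm{Area}_r(\gamma_n)$. ∎

## 7. Proof of Theorem A(1)

Fix Γ and Λ. Call a permutation group $N$ of a countably infinite set *suitable* if:

- $N$ is closed and transitive, with compact point stabilizers that generate $N$;
- $N$ has the same finiteness properties as Λ;
- $N$ contains a copy of Γ that meets some point stabilizer trivially.

**Lemma 5.** *If $N$ is suitable, then $S(N)=\mathcal U(N,\mathrm{Sym}(3))$ satisfies Theorem A(1).*

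*Proof.* The defining tree is countable, so $S(N)$ is second countable. By (F3), it remains to embed Γ discretely.

Let $\mathcal L$ be the legal labelling of the tree, and fix a vertex $v$ of infinite valence. Extend each $\mu\in N$ by the identity on the three labels belonging to $\mathrm{Sym}(3)$. Working outwards from $v$, we find a unique tree automorphism $g_\mu$ that fixes $v$ and satisfies $\mathcal L\circ g_\mu=\mu\circ\mathcal L$. Its local actions are μ and the identity. Thus $\mu\mapsto g_\mu$ embeds $N$ in $S(N)$. The image of Γ meets the open stabilizer of some neighbour of $v$ trivially, so it is discrete. ∎

We now construct a suitable group. A similar use of wreath products appears in [C+].

If Λ is finitely generated, put $\Lambda'=\Lambda^+$. Otherwise put $\Lambda'=\bigoplus_{\mathbb N}A_5$. In both cases $\Lambda'$ is perfect and has the same finiteness properties as Λ. Take $G$ and $W$ from Proposition 4, for any $f$, and put
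$$M_f=(G\times\Lambda')\wr\mathbb Z/2,\qquad U=W\wr\mathbb Z/2 .$$
Then $U$ is compact and open, of countably infinite index.

Killing the factor $\mathbb Z/2$ identifies two commuting copies of $G\times\Lambda'$. Hence $M_f/\langle\!\langle U\rangle\!\rangle$ is an abelian quotient of $G\times\Lambda'$ in which $W$ dies. It is trivial by Proposition 4(2). So the conjugates of $U$ generate $M_f$.

The normal subgroup $G\times G$ is $F_\infty$, with quotient $\Lambda'\wr\mathbb Z/2$. This quotient has the same finiteness properties as $\Lambda'$, since these properties are commensurability invariants and pass to finite products and retracts. By (F1), $M_f$ has the same finiteness properties as Λ.

Let $N_f$ be the image of $M_f$ in $\mathrm{Sym}(M_f/U)$. It is closed, has compact point stabilizers, and is the quotient of $M_f$ by a compact normal subgroup. The copy of Γ in the first factor $G$ meets $U$ trivially. Hence $N_f$ is suitable, and Lemma 5 proves Theorem A(1). ∎

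## 8. Proof of Theorem A(2)

Assume that Λ is finitely generated. Let $\mathcal X$ be the set of connected locally finite graphs $X$ on the vertex set $\mathbb N$ for which $\mathrm{Aut}(X)$ is suitable.

For $X\in\mathcal X$, let $X^*$ be the free product of three copies of $X$. This is the graph made of copies of $X$ glued in a tree-like pattern, with three copies through each vertex.

In the tree of $S(\mathrm{Aut}X)$, the labelling identifies the neighbours of each vertex of infinite valence with the vertices of $X$. Transporting the edges of $X$ realizes $X^*$ on the set of trivalent vertices. The group $S(\mathrm{Aut}X)$ acts vertex-transitively on this graph, with compact open stabilizers, so it is quasi-isometric to $X^*$. By Lemma 5, it suffices to show that the graphs $X^*$, for $X\in\mathcal X$, form $2^{\aleph_0}$ quasi-isometry classes.

### There are uncountably many classes

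Let $Y$ be a connected, locally finite, vertex-transitive graph. Let $\delta_Y(n)$ be the largest *finite* value of $\mathrm{Area}_r(\gamma)$, where $r\le n$ and γ has length at most $n^2$. This is well defined because there are finitely many such γ up to automorphism.

Suppose that countably many graphs $Y_1,Y_2,\dots$ of the form $X^*$ represent all the classes. Put
$$f(n)=n\Bigl(n+\max_{j\le n}\delta_{Y_j}(n)\Bigr),$$
and construct $G$ and $M_f$ for this $f$. The group $M_f$ is compactly generated. Let $X$ be a Cayley–Abels graph for it with vertex set $M_f/U\cong\mathbb N$.

The group $\mathrm{Aut}(X)$ is generated by $N_f$ and a vertex stabilizer. By (F2) it has the same finiteness properties as $M_f$. Hence $X\in\mathcal X$.

Now $G$ is a direct factor of an open subgroup of index two in $M_f$, and $X$ is a Lipschitz retract of $X^*$. Since $X^*$ is quasi-isometric to some $Y_j$, there are Lipschitz maps of vertex sets
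$$\mathrm{Cay}(G)\xrightarrow{\ \iota\ }Y_j\xrightarrow{\ \kappa\ }\mathrm{Cay}(G)$$
with $\kappa\iota$ at bounded distance from the identity. Extend them over edges by paths of bounded length.

The closed paths $\iota\gamma_n$ have length $O(n)$. Since $G$ is compactly presented, there is a fixed $r$ such that they all have finite $\mathrm{Area}_r$. Thus $\mathrm{Area}_r(\iota\gamma_n)\le\delta_{Y_j}(n)$ for large $n$.

The paths $\kappa\iota\gamma_n$ and $\gamma_n$ differ by $O(n)$ closed paths of bounded length. So for some fixed $r'$,
$$\mathrm{Area}_{r'}(\gamma_n)\le\delta_{Y_j}(n)+O(n).$$
Proposition 4(3) now gives $f(n)=O(\delta_{Y_j}(n)+n)$, contradicting the choice of $f$.

### There are continuum many classes

We use Silver's theorem [Si]: a Borel equivalence relation on a Polish space has either countably many or $2^{\aleph_0}$ classes.

First, $\mathcal X$ is an analytic subset of the space of graphs on $\mathbb N$. Connectedness and local finiteness are Borel conditions. So are the conditions in (F2), since they quantify only over integers, finite chains and finite homotopies. The group $\mathrm{Aut}(X)$ is automatically closed, with compact stabilizers. The remaining requirements are:

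- for every $n$, some finite product of automorphisms, each fixing a vertex, sends $1$ to $n$;
- there is an action of Γ on $X$ in which some vertex has trivial stabilizer.

Both are analytic conditions.

Second, the map $X\mapsto X^*$ is Borel. Indeed, $X^*$ can be realized on the fixed countable set of reduced words over three copies of $\mathbb N\setminus\{1\}$, and each adjacency then depends on at most one adjacency of $X$.

Third, quasi-isometry is a Borel relation on connected locally finite graphs. Two such graphs are quasi-isometric if and only if, for some integer $C$, there are base-point-preserving $C$-Lipschitz maps in both directions whose composites move points by at most $C$. For fixed $C$, each vertex has finitely many possible images. By compactness, the maps exist if and only if every finite subset of these constraints can be satisfied. This is a Borel condition.

Choose a continuous surjection $\mathbb N^{\mathbb N}\to\mathcal X$, and pull back the relation "$X_1^*$ is quasi-isometric to $X_2^*$". The result is a Borel equivalence relation with uncountably many classes. By Silver's theorem it has $2^{\aleph_0}$ classes. This completes the proof of Theorem A. ∎

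## References

- [BB] M. Bestvina, N. Brady, *Morse theory and finiteness properties of groups*, Invent. Math. 129 (1997).
- [BDH] G. Baumslag, E. Dyer, A. Heller, *The topology of discrete groups*, J. Pure Appl. Algebra 16 (1980).
- [BG] L. Bonn, S. Giersbach, *Simple totally disconnected locally compact groups separated by finiteness properties*, arXiv:2509.05101.
- [BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
- [Bi] R. Bieri, *Homological Dimension of Discrete Groups*, 2nd ed., Queen Mary College, 1981.
- [BL] T. Brown, I. Leary, *Groups of type FP via graphical small cancellation*, arXiv preprint, 2020.
- [BM] L. Bartholdi, R. Mikhailov, *Every countable group embeds in a group of type $FP_n$*, arXiv:2609.37562.
- [Br] K. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra 44 (1987).
- [C+] I. Castellano, J. Fariña-Asategui, M. E. Garciarena, B. Marchionna, M. Quick, C. Reid, S. Smith, S. Tornier, M. Vannacci, J. Wilson, *Uncountably many local isomorphism types of compactly generated simple groups*, arXiv:2609.17410.
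- [CC] I. Castellano, G. Corob Cook, *Finiteness properties of totally disconnected locally compact groups*, J. Algebra 543 (2020).
- [CH] Y. Cornulier, P. de la Harpe, *Metric Geometry of Locally Compact Groups*, EMS, 2016.
- [DV] E. Dyer, A. Vasquez, *Some small aspherical spaces*, J. Austral. Math. Soc. 16 (1973).
- [Gi] S. Giersbach, *Quasi-isometries between graphs of totally disconnected locally compact groups*, arXiv:2608.30881.
- [HS] G. Higman, E. Scott, *Existentially Closed Groups*, Oxford University Press, 1988.
- [Le] I. Leary, *Uncountably many groups of type FP*, Proc. London Math. Soc. 117 (2018).
- [LS] R. Lyndon, P. Schupp, *Combinatorial Group Theory*, Springer, 1977.
- [LSW] C. Llosa Isenrich, E. Schesler, X. Wu, *Infinitely presented simple groups separated by homological finiteness properties*, arXiv:2510.01952.
- [O1] OpenAI, *A universal group of type $F_\infty$*, preprint, github.com/openai/math, 2026.
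- [O2] OpenAI, *Simple $F_\infty$ overgroups of groups with decidable word problem*, preprint, github.com/openai/math, 2026.
- [Si] J. Silver, *Counting the number of equivalence classes of Borel and coanalytic equivalence relations*, Ann. Math. Logic 18 (1980).
- [Sm] S. Smith, *A product for permutation groups and topological groups*, Duke Math. J. 166 (2017).
- [ST] M. de la Salle, R. Tessera, *Characterizing a vertex-transitive graph by a large ball*, J. Topol. 12 (2019); arXiv:1508.02247.
- [SWZ] R. Skipper, S. Witzel, M. Zaremsky, *Simple groups separated by finiteness properties*, Invent. Math. 215 (2019).
- [Zi] M. Ziegler, *Algebraisch abgeschlossene Gruppen*, in *Word Problems II*, North-Holland, 1980.
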